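\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A sharp entropy bound for continuum-wise expansive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a sharp lower bound for the entropy of a continuum-wise expansive flow in terms of the dimension of the space. The bound is approached on compact invariant sets that avoid any prescribed countable set. For singular flows we show that the entropy can vanish: in every dimension at least three under continuum-wise expansiveness, and in dimension three under Komuro expansiveness.
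\end{abstract}

\section{Introduction}

A homeomorphism is expansive, in the sense of Utz \cite{Ut}, when its iterates move any two distinct points a fixed distance apart. This condition links the dynamics to the dimension of the space. Ma\~n\'e \cite{Ma} showed that the space is finite dimensional and that minimal sets have dimension zero. Fathi \cite{Fa} built a metric in which nearby points separate by a factor $k>1$ in one of the two time directions, and deduced that the dimension is at most $2h/\log k$, where $h$ is the topological entropy. Kato \cite{Ka} required only that continua be stretched, and proved that such \emph{continuum-wise expansive} ($cw$-expansive) homeomorphisms have positive entropy on spaces of positive dimension.

The theory for flows goes back to Bowen and Walters \cite{BW} and to Keynes and Sears \cite{KS}. Arbieto, Cordeiro and Pacifico \cite{ACP} defined $cw$-expansive flows and proved that their entropy is positive when the dimension of the space exceeds one. Their proof follows a single continuum, so its estimate does not improve with the dimension. Later Artigue and Rego \cite{AR} proved that an expansive flow in dimension greater than one has infinitely many minimal sets. When singularities are allowed there are expansive flows on surfaces \cite{A1}, and these have zero entropy. Rego and Roma\~na \cite{RR} raise the question of whether the entropy is positive from dimension three on, and answer it affirmatively for three-dimensional singular suspensions; see also \cite{AAR}.

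In this paper we replace positivity in \cite{ACP} by a sharp inequality, show that it survives the removal of countably many orbits, and answer the question on singular flows in the negative.

We first fix the terminology. Let $X^t$ be a continuous flow on a compact metric space $(M,d)$. A \emph{continuum} is a nonempty compact connected set. For a continuum $A$, let $\cH(A)$ consist of the maps $\alpha$ that assign to each $x\in A$ an increasing homeomorphism $\alpha(x)$ of $\RR$ fixing $0$, so that $x\mapsto\alpha(x)(t)$ is continuous for each $t$ and $\alpha(x_\alpha)=\mathrm{id}$ for some $x_\alpha\in A$. Write $\cX^t_\alpha(A)=\{X^{\alpha(x)(t)}x:x\in A\}$.

\begin{defi}
The flow is
\begin{enumerate}
\item \emph{$cw$-expansive} \cite{ACP} if for each $\epsilon>0$ there is $\delta>0$ such that, whenever $\alpha\in\cH(A)$ and $\diam\cX^t_\alpha(A)<\delta$ for all $t$, we have $A\subset X^{(-\epsilon,\epsilon)}(x_\alpha)$;
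\item \emph{singular $cw$-expansive} \cite{A3} if there is $\delta>0$ for which the same condition forces $A$ to be an orbit segment, possibly a point;
\item \emph{$k^*$-expansive} \cite{Ko} if for each $\epsilon>0$ there is $\delta>0$ such that, whenever $g$ is an increasing homeomorphism of $\RR$ fixing $0$ and $d(X^tx,X^{g(t)}y)<\delta$ for all $t$, we have $X^{g(t_0)}y\in X^{[t_0-\epsilon,t_0+\epsilon]}(x)$ for some $t_0$.
\end{enumerate}
\end{defi}

A set is \emph{$(T,\gamma)$-separated} if any two of its points are more than $\gamma$ apart at some time in $[0,T]$. For a compact set $K$, let $h^+(K,\gamma)$ be the upper exponential growth rate, as $T\to\infty$, of the largest cardinality of a $(T,\gamma)$-separated subset of $K$. Put $h^+(K)=\sup_\gamma h^+(K,\gamma)$, and define $h^-$ in the same way for $X^{-t}$. For a compact invariant set $\Lambda$ both numbers equal the topological entropy $h(\Lambda)$ of the flow on $\Lambda$. We set $h(\emptyset)=0$.

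\begin{defi}
A continuum $C$ is \emph{transversal} if it has more than one point and $C\cap X^t(C)=\emptyset$ for all small $t>0$. The \emph{least unstable} and \emph{least stable entropies} of the flow are
\[
\lambda^+=\inf\{h^+(C):C\text{ transversal},\ h^-(C)=0\},\qquad
\lambda^-=\inf\{h^-(C):C\text{ transversal},\ h^+(C)=0\}.
\]
\end{defi}

These numbers do not depend on the metric. We use the conventions $\inf\emptyset=\infty$, $1/\infty=0$ and $1/0=\infty$. Our main result is the following.

\begin{maintheorem}\label{A}
Let $X^t$ be $cw$-expansive and let $\dim M>1$. Then $\lambda^+>0$, $\lambda^->0$, and for every countable set $Z\subset M$,
\begin{equation}\label{main}
\sup\{h(\Lambda):\Lambda\text{ compact invariant},\ \Lambda\cap Z=\emptyset\}\ \ge\ \frac{\dim M-1}{1/\lambda^++1/\lambda^-}.
\end{equation}
For every $n\ge2$ there is an expansive flow with $\dim M=n$ whose entropy equals the right-hand side.
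\end{maintheorem}

The right-hand side is positive, so the case $Z=\emptyset$ already contains the theorem of \cite{ACP}. That case is a metric-free analogue, for $cw$-expansive flows, of Fathi's bound on the topological dimension. The freedom to choose $Z$ has two consequences.

\begin{maincor}\label{B}
Let $X^t$ be $cw$-expansive and let $\dim M>1$.
\begin{enumerate}
\item[(a)] The flow has uncountably many minimal sets. In particular, it is not minimal.
\item[(b)] Let $Y^t$ be a flow on $M$ with at most countably many fixed points. Suppose that each orbit of $X^t$ containing none of them is an orbit of $Y^t$, with the same orientation. Then $Y^t$ has positive entropy.
\end{enumerate}
\end{maincor}

Part (a) strengthens both the hypothesis and the conclusion of the result of \cite{AR} quoted above. Part (b) says that countably many stop points cannot destroy the entropy. In \cite{RR} this is obtained for suspensions of diffeomorphisms with a horseshoe.

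One would like to have positive entropy for all singular expansive flows of sufficiently large dimension. The next result shows what goes wrong.

\begin{maintheorem}\label{C}\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge3$ there is a $C^\infty$ singular $cw$-expansive flow with zero entropy on a closed $n$-manifold. It is obtained by stopping an Anosov flow on a totally disconnected compact set.
\item[(b)] There is a transitive $C^\infty$ $k^*$-expansive flow on a closed $3$-manifold with four singularities, all hyperbolic, no periodic orbits and zero entropy.
\end{enumerate}
\end{maintheorem}

Part (a) shows that countability is needed in Corollary \ref{B}(b). It also shows that the stops need not project onto the whole nonwandering set of the base, contrary to the last theorem in the introduction of the arXiv version of \cite{RR}. Part (b) answers the question of \cite{RR}. We have not decided whether a $k^*$-expansive flow can have zero entropy in dimension four or more.

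Section \ref{s2} deals with fixed points and cross-sections. Section \ref{s3} contains the examples, namely the equality cases and Theorem \ref{C}. In Section \ref{s4} we introduce chains, which take the place of continua in the proof. Section \ref{s5} collects three facts about entropy, and Section \ref{s6} proves Theorem \ref{A} and Corollary \ref{B}.

\section{Basic properties of $cw$-expansive flows}\label{s2}

Let $X^t$ be $cw$-expansive. Periodic orbits whose periods tend to zero may accumulate on a fixed point, so we use the following statement in place of \cite[Lemma 2.1]{ACP}.

\begin{lemma}\label{fixed}
The space $M$ is a disjoint union of compact invariant sets $M_0$ and $M_1$ such that $M_1$ has no fixed points and each component of $M_0$ is a fixed point or a periodic orbit.
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $\epsilon=1$. Given a fixed point $p$, choose a neighbourhood $U$ of $p$ with $X^{[-3,5]}(U)\subset B(p,\delta/2)$. We claim that each $x\in U$ satisfies $X^sx=x$ for some $s\in(0,3]$. This is clear unless $s\mapsto X^sx$ is injective on $[0,2]$. In that case put
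\[
A=X^{[0,2]}(x),\qquad \alpha(X^sx)(t)=t-s\min\{|t|/3,1\}.
\]
The set $\cX^t_\alpha(A)$ is a point if $|t|\ge3$ and lies in $B(p,\delta/2)$ otherwise. Hence $X^2x\in X^{(-1,1)}(x)$, which proves the claim.

Thus every orbit through $U$ stays in $B(p,\delta/2)$. Taking $\alpha\equiv\mathrm{id}$, we see that each continuum in $U$ lies in one orbit. A non-degenerate continuum through $p$ would contain a non-degenerate subcontinuum of $U$ through $p$. So $\{p\}$ is a component of $M$, and $p$ has a closed and open neighbourhood inside $U$. Such sets are invariant. Let $M_0$ be a finite union of them that covers the fixed points.
\end{proof}

The set $M_0$ has dimension at most one and contains no transversal continuum. In proving \eqref{main} we may therefore replace $M$ by $M_1$. \emph{From now on, except in Section \ref{s3}, the flow is $cw$-expansive and has no fixed points.}

We use Whitney's cross-sections \cite{Wh}, organized as a field in the manner of \cite{A2}.

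\begin{lemma}
There is $\tau\in(0,1)$ such that, for every small $\delta>0$, there are sets $H(x)$, $x\in M$, called \emph{sections}, with these properties.
\begin{enumerate}
\item[(H1)] We have $x\in H(x)\subset\overline B(x,\delta)$, and $\{(x,y):y\in H(x)\}$ is closed.
\item[(H2)] If $y$ and $X^sy$ lie in $H(x)$ and $|s|\le\tau$, then $s=0$.
\item[(H3)] For each $\zeta>0$ there is $\eta>0$ such that $d(x,y)\le\eta$ implies $X^sy\in H(x)$ for some $|s|\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Periods are bounded below, so $c=\min_xd(x,X^ax)>0$ for some $a>0$. Put $G(x,y)=\int_0^ad(x,X^sy)\,ds$. Whenever $d(x,X^ty)\le c/4$,
\[
\tfrac{d}{dt}G(x,X^ty)=d(x,X^{t+a}y)-d(x,X^ty)\ge c/2.
\]
Choose $\tau$ so that $X^s$ moves points by at most $c/8$ for $|s|\le\tau$. For $\delta\le c/8$ let
\[
H(x)=\{y:d(x,y)\le\delta,\ G(x,y)=G(x,x)\}.
\]
Then (H1) is clear, (H2) follows from monotonicity, and (H3) from the intermediate value theorem.
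\end{proof}

In particular, a neighbourhood of $x$ projects continuously along the flow into $H(x)$.

Let $\delta_*$ be the $cw$-expansive constant for $\epsilon=\tau$. Fix $\kappa\in(0,\tau/4]$ and $\delta$ so small that
\begin{equation}\label{const}
d(X^uy,X^{u'}y')\le\delta_*/2\quad\text{if}\quad d(y,y')\le2\delta,\ \ |u|,|u'|\le2,\ \ |u-u'|\le2\kappa.
\end{equation}
A \emph{successor of $y$ in $H(x)$} is a point $X^uy\in H(x)$ with $|u-1|\le\kappa$. We call $u$ the \emph{travel time}. By (H2) it is unique if it exists. \emph{Predecessors} are defined by $|u+1|\le\kappa$. By (H3) we can fix $\epsilon_0>0$ such that, if $d(y,p)\le2\epsilon_0$, then $y$ has a successor in $H(X^1p)$ and a predecessor in $H(X^{-1}p)$.

\begin{lemma}\label{close}
For every $\zeta>0$ there is $\eta>0$ such that:
\begin{enumerate}
\item[(a)] if $y,y'\in H(x)$, $|s|\le\tau$ and $d(X^sy,y')\le\eta$, then $|s|<\zeta$ and $d(y,y')<\zeta$;
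\item[(b)] if $d(y,y')\le\eta$ and $y,y'$ have successors in the same section, then the successors are $\zeta$-close and so are the travel times. The same holds for predecessors.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, a limit of counterexamples would contradict (H2). For (b), apply (a) to the successors $X^uy$ and $X^{u'}y'$ with $s=u'-u$.
\end{proof}

\section{Suspensions}\label{s3}

This section is independent of the proof of \eqref{main}. Recall that Anosov flows and suspensions of expansive homeomorphisms are expansive \cite{BW}, hence $cw$-expansive.

We begin with the equality cases. Let $n\ge2$ and suspend, with roof $1$, the natural extension of the doubling map of $\TT^{n-1}$. This flow is expansive, with dimension $n$ and entropy $(n-1)\log2$. Locally the space is the product of $\RR^{n-1}$, a Cantor set and the flow direction.

A small non-degenerate subcontinuum of a transversal continuum $C$ has constant Cantor coordinate, so its projection to $\RR^{n-1}$ is non-degenerate. Distances in that factor grow like $2^t$, which gives $h^+(C)\ge\log2$. Hence $\lambda^+\ge\log2$ and $\lambda^-=\infty$. The right-hand side of \eqref{main} is therefore at least the entropy, and equality holds.

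The same argument gives $\lambda^\pm\ge1$ for the geodesic flow of a closed hyperbolic $(m+1)$-manifold. There $\dim M-1=2m$ and the entropy is $m$, so equality holds with $\lambda^+=\lambda^-=1$.

We turn to singular flows.

\begin{lemma}\label{cantor}
Let $f$ be a hyperbolic automorphism of a torus $\TT^{n-1}$. There is a totally disconnected compact set $K$ that meets every nonempty compact invariant set.
\end{lemma}

\begin{proof}
Let $W_m$ be the set of points with some coordinate in $\sqrt2+\frac1m\ZZ$. It is a finite union of cosets of subtori and contains no rational point. We claim that if an open set $U$ meets every orbit, then so does $U\setminus W_m$.

Otherwise there is an orbit closure $N$ with $N\cap U\subset W_m$. Finitely many iterates of $U$ cover $N$, so $N$ lies in a finite union $F$ of iterates of $W_m$. The invariant set $\bigcap_kf^k(F)$ contains $N$. Each $f^k(F)$ is the zero set of a trigonometric polynomial, so by Hilbert's basis theorem this intersection is a finite one. It is thus a finite union of cosets of subtori, and $f$ permutes the maximal ones. Hence $f^k(x+G)=x+G$ for one such coset and some $k\ge1$. By hyperbolicity $f^k-I$ maps $G$ onto $G$, so $x+G$ contains a fixed point of $f^k$. That point is rational, but $F$ has no rational points. This proves the claim.

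Start from $U_1=\TT^{n-1}$. By the claim and compactness we can choose open sets $U_m$, each meeting every orbit, with $\overline{U_{m+1}}\subset U_m\setminus W_m$. Then $K=\bigcap_m\overline{U_m}$ meets every nonempty compact invariant set. It misses every $W_m$, so it is totally disconnected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a)]
We slow the flow down as in \cite{Oh,SYZ}. Let $V$ be the suspension vector field of $f$, with flow $V^t$. Regard $K$ as a subset of the fibre $\TT^{n-1}\times\{0\}$, and let $K_m$ be its open $1/m$-neighbourhood in the suspension manifold.

Every $V$-invariant probability $\mu$ has $\mu(K_m)>0$, since its support meets $K$. By lower semicontinuity, $\mu(K_m)\ge b_m>0$ for all such $\mu$. Choose a $C^\infty$ function $\varphi\ge0$ that vanishes exactly on $K$ and satisfies $\varphi\le b_m/m$ on $K_m$ for every $m$. A sum of bump functions supported off $K$, with rapidly decreasing coefficients, will do. Let $Y^t$ be the flow of $\varphi V$.

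If $\mu$ is a $Y$-invariant probability, then $\int(Vg)\varphi\,d\mu=0$ for all smooth $g$, so $\varphi\mu$ is $V$-invariant. Its total mass $c$ satisfies $cb_m\le\int_{K_m}\varphi\,d\mu\le b_m/m$ for all $m$, so $c=0$. Thus $\mu$ is carried by fixed points, and $Y^t$ has zero entropy by the variational principle.

The regular orbits of $Y^t$ are the pieces into which $K$ cuts the orbits of $V^t$. Each has $V$-duration at least $1$. Let $\delta$ be a $cw$-expansive constant of $V^t$ for $\epsilon=1/4$, so small that $V$-segments of duration $1/4$ have diameter greater than $4\delta$. Let $A$ be a continuum and let $\alpha\in\cH(A)$ be such that the sets $A_t=\{Y^{\alpha(x)(t)}x:x\in A\}$ all have diameter less than $\delta$. There are three cases.

If $A$ contains a fixed point, then all orbits through $A$ stay within $\delta$ of it. So $A\subset K$, and $A$ is a point.

Suppose that $A$ has no fixed point and that some orbit through $A$ converges to $p\in K$, say in positive time. For some $t_1$, all forward orbits from $A_{t_1}$ stay in $B(p,2\delta)$. Hence $A_{t_1}\subset V^{[-1/4,0)}(K)$, a set homeomorphic to $K\times[-1/4,0)$. By connectedness $A_{t_1}$ is a segment of one regular orbit. Since $\alpha(\cdot)(t_1)$ is continuous, so is $A$.

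In the remaining case the $Y$-orbits through $A$ are complete $V$-orbits. Then $\alpha$ gives a continuous family of reparametrizations of $V^t$, which we normalize to be the identity at one point. By $cw$-expansiveness of $V^t$, the set $A$ is an orbit segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
For $i=1,2$ let $c_i=\{x_i=0\}\subset\TT^2$. The trace of the surgery along $c_i$ is a cobordism from $\TT^2$ to a sphere $S_i$. It carries a Morse function with one critical point, and a gradient-like field with the following properties \cite[\S3]{Mil}. The singularity is hyperbolic. Its stable manifold meets $\TT^2$ in $c_i$, and its unstable manifold meets $S_i$ in two points $q_i^\pm$. The flow carries $\TT^2\setminus c_i$ onto $S_i\setminus\{q_i^+,q_i^-\}$. Points close to $c_i$ arrive close to $q_i^+$ or $q_i^-$, according to the side of $c_i$ on which they lie.

As in Wilson's plug \cite{Wi}, attach along $S_i$ a mirror copy with the reversed field. This gives a cobordism $P_i$ from $\TT^2$ to $\TT^2$ with two singularities, joined by the two orbits through $q_i^\pm$. An orbit that enters at $x\notin c_i$ leaves at $x$. Orbits that enter on $c_i$ tend to the first singularity, and orbits that leave on $c_i$ come from the second.

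Glue the exit of $P_1$ to the entrance of $P_2$ by the identity. Glue the exit of $P_2$ to the entrance of $P_1$ by $x\mapsto x+\omega$, where $1,\omega_1,\omega_2$ are rationally independent. Using flow collars, we obtain a $C^\infty$ flow $Y^t$ on a closed $3$-manifold $M$.

Where it is defined, the return map to the entrance of $P_1$ is the translation by $\omega$. Hence there are no periodic orbits, and an orbit that returns forever is dense. By Poincar\'e recurrence, an ergodic measure not carried by a singularity is a special flow over this translation. Its entropy is zero by Abramov's formula. So $Y^t$ has zero topological entropy.

It remains to prove $k^*$-expansiveness. The Morse functions combine into a continuous map $F:M\to\RR/4\ZZ$ that increases strictly along regular orbits. The two tori and the two spheres are its integer levels, and each half-integer level contains one singularity. Along an orbit, the range of a lift of $F$ is either a half-integer or an open interval whose ends are half-integers or infinite.

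Fix $\epsilon>0$ and suppose that $d(Y^tx,Y^{g(t)}y)<\delta$ for all $t$, with $\delta$ small. Suitable lifts of $F$ along these two curves differ by less than $1/4$, so their ranges coincide. If $x$ and $y$ are singular, they are equal. Otherwise the two orbits cross the same integer levels. If the first crosses a level at time $t_0$, the second crosses it within time $\epsilon$ of $g(t_0)$. The two crossing points are $\delta'$-close, where $\delta'\to0$ as $\delta\to0$. It suffices to show that they coincide at some level.

If only a sphere is crossed, both crossing points lie in $\{q_i^+,q_i^-\}$, so they coincide. Otherwise the crossing points on the tori differ by a constant small vector $v$, and we show that $v=0$.

Suppose that infinitely many levels are crossed and $v_i\ne0$. Since $\omega_i$ is irrational, at some passage through $P_i$ the orbits enter on opposite sides of $c_i$, within $|v|$ of it. Then one crosses $S_i$ near $q_i^+$ and the other near $q_i^-$, which is impossible for small $\delta$.

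Suppose that finitely many levels are crossed. Then both orbits start by leaving some $P_i$ on $c_i$ and end by entering some $P_k$ on $c_k$. Hence $v_i=v_k=0$. If $i=k$, a positive multiple of $\omega_i$ would be an integer. So $i\ne k$ and $v=0$.
\end{proof}

\section{Chains on cross-sections}\label{s4}

Let $J\subset\RR$ be an interval. An \emph{$\eta$-chain on $J$} is a finite sequence $(z_i)$ of points such that $d(X^tz_i,X^tz_{i+1})<\eta$ for all $i$ and all $t\in J$.

\begin{defi}
A \emph{slice} $v$ of the chain consists of a nonempty interval of indices $i$ and times $t_i\in J$, such that consecutive times differ by at most $\tau$ and the \emph{points} $X^{t_i}z_i$ of $v$ lie in one section. The \emph{width} of $v$ is the diameter of its set of points. We call $v$ \emph{large} if its width is at least $\epsilon_0$, and we write $t(v)=\max_it_i$.
\end{defi}

The restriction of a slice to a subinterval of indices is a slice. By Lemma \ref{close}(a),
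\begin{equation}\label{mesh}
\text{consecutive times and consecutive points of a slice are uniformly close as }\eta\to0.
\end{equation}
We always take $\eta$ so small that consecutive times differ by less than $\tau/2$. If all points of a slice have successors in one section, we add the travel times to the $t_i$. Since $2\kappa\le\tau/2$, this gives a new slice, provided the times stay in $J$.

A \emph{band} is a finite sequence of slices, called \emph{rows}, each obtained from the preceding one in this way. A slice has a \emph{history of length $m$} if it is the last row of a band with $m+1$ rows. A slice of width at most $2\epsilon_0$ can be \emph{advanced along} any of its points $p$, by taking successors in $H(X^1p)$. It can be moved back in the same way.

The next lemma is the version for chains of uniform $cw$-expansiveness; see \cite{Ka,ACP,ACT} for continua.

\begin{lemma}\label{unif}
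For every $\epsilon>0$ there is $N=N(\epsilon)$ such that, in any band with $2N+1$ rows of a $(1/N)$-chain, the middle row has width less than $\epsilon$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for every large $N$, with rows numbered from $-N$ to $N$. Pass to a subsequence so that, for each $n$, the centres of the sections carrying row $n$ converge to a point $x_n$, and the middle rows converge in the Hausdorff metric to a set $C\subset H(x_0)$. By \eqref{mesh}, $C$ is a continuum, and $\diam C\ge\epsilon$.

By (H1), each $y\in C$ has consecutive successors in $H(x_1),H(x_2),\dots$ and consecutive predecessors in $H(x_{-1}),H(x_{-2}),\dots$. Let $\beta_y(n)$ be the time at which it reaches $H(x_n)$ in this way, with $\beta_y(0)=0$. These times are unique and bounded for each $n$, so by (H1) they depend continuously on $y$.

Extend $\beta_y$ piecewise linearly to $\RR$, fix $p\in C$, and put $\alpha(y)=\beta_y\circ\beta_p^{-1}$. Then $\alpha\in\cH(C)$, and \eqref{const} gives $\diam\cX^t_\alpha(C)<\delta_*$ for all $t$. Hence $C\subset X^{(-\tau,\tau)}(p)$. By (H2), $C=\{p\}$, a contradiction.
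\end{proof}

\begin{lemma}\label{grow}
Let $N=N(\epsilon)$. Let $v$ be a slice of a $(1/N)$-chain on $J$, with width at least $\epsilon$, a history of length $N$, and $t(v)+2N\in J$. If $v$ is advanced repeatedly along one of its points, it becomes large in fewer than $N$ steps.
\end{lemma}

\begin{proof}
Otherwise $v$ can be advanced $N$ times, and it is the middle row of a band that contradicts Lemma \ref{unif}.
\end{proof}

\section{Entropy for flows}\label{s5}

A set that is separated on a time interval $[-c,T+c]$ splits into $(T,\gamma)$-separated sets, with the same $\gamma$, whose number is bounded independently of $T$. To see this, sort its points according to their positions at times $0$ and $T$ in a fine finite partition of $M$. It follows that
\begin{equation}\label{slide}
h^\pm(K,2\gamma)\le h^\pm(K',\gamma)\quad\text{if }K\subset X^{[-c,c]}(K').
\end{equation}
Indeed, write the points of a separated subset of $K$ as $X^sp'$ with $p'\in K'$, and sort them by the approximate value of $s$.

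We say that $y$ \emph{$\rho$-shadows} $p$ on $[0,T]$ if there is a continuous $s:[0,T]\to\RR$ with $s(0)=0$ and $d(X^tp,X^{s(t)}y)\le\rho$ for all $t\in[0,T]$. Lemma \ref{close}(b) and linear interpolation of times give the following.

\smallskip
\noindent(S) \emph{For every $\rho>0$ there is $\zeta>0$ with this property. If two points, and their consecutive successors in a common sequence of sections, are within $\zeta$ at every step, then their travel times differ by at most $\rho$ at every step, and each point $\rho$-shadows the other during its journey.}
\smallskip

The next lemma says that reparametrizations carry little entropy. The idea is due to Thomas \cite{Th}.

\begin{lemma}\label{lag}
For all $\gamma>0$ and $L\ge1$ there is $\rho>0$ such that, for every $T$, one point can $\rho$-shadow on $[0,T]$ at most $3^{T/L}$ points of a $(T,\gamma)$-separated set.
\end{lemma}

\begin{proof}
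Choose $b\in(0,\tau]$ so that $X^u$ moves points by at most $\gamma/2$ for $|u|\le3b$. Let $y$ $\rho$-shadow $p$ by means of $s$. We claim that, if $\rho\le\gamma/4$ is small enough, then
\[
|s(t+u)-s(t)-u|<b\qquad\text{for }0\le t\le t+u\le T,\ u\le L.
\]
Otherwise equality holds for some $t$ and $u$. Then $w=X^{s(t)+u}y$ and $X^{\pm b}w=X^{s(t+u)}y$ are both close to $X^{t+u}p$. This contradicts $\min_wd(w,X^bw)>0$.

Record the integers $\lfloor(s(kL)-kL)/b\rfloor$ for $0\le k\le T/L$. The first is $0$ and consecutive ones differ by at most $1$, so there are at most $3^{T/L}$ records. If $p$ and $p'$ have the same record, their functions satisfy $|s-s'|<3b$. Hence $d(X^tp,X^tp')\le2\rho+\gamma/2\le\gamma$ on $[0,T]$.
\end{proof}

Given countably many open balls $B_k$ and numbers $b_k\ge0$, call a point $y$ \emph{$T$-good} if
\[
X^ty\notin B_k\qquad\text{for all $k$ and all }t\in[\sqrt T,\,T-b_k].
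\]
Let $\Lambda$ be the compact invariant set of points whose orbits miss every $B_k$.

\begin{lemma}\label{mis}
If $E_T$ is a $(T,\gamma)$-separated set of $T$-good points for each $T$, then
\[
\limsup_{T\to\infty}\tfrac1T\log(\#E_T+1)\le h(\Lambda).
\]
\end{lemma}

\begin{proof}
Assume that the upper limit is positive. The sets $E_T$ are separated for the map $X^1$, at some fixed smaller scale. Average the uniform measure on $E_T$ over the iterates $0,\dots,\lfloor T\rfloor$ of $X^1$. By Misiurewicz's argument \cite[Lemma 4.5.2]{KH}, some limit $\mu$ of these averages is $X^1$-invariant and has entropy at least the upper limit. For fixed $k$ and $s$, the averages give the open set $X^s(B_k)$ a mass tending to zero. Hence $\mu$ is supported on $\Lambda$, and the variational principle applies.
\end{proof}

\section{Entropy for $cw$-expansive flows}\label{s6}

We outline the proof of \eqref{main}. A large slice with a long history splits into many pieces that become large again. Iterating this, we find that a chain which is stretched in the future must contain almost $e^{\lambda^+T}$ good points, and similarly in the past. A piece of a section of dimension $q$ can be crossed in $q$ independent directions, and each crossing is such a chain. The $q$ lower bounds multiply.

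\begin{defi}\label{branch}
The flow \emph{branches at rate $\lambda>0$} if there is an integer $j$ with the following property. Let $v$ be a large slice of a $(1/j)$-chain on $J$, with a history of length $j$ and with $t(v)+j\in J$. Then there are $u\le j$ and a nonempty finite list $\cW$ of large slices, the \emph{children} of $v$, such that:
\begin{enumerate}
\item[(B1)] each child is the last row of a band that has at least two rows and starts with a restriction of $v$, and along this band every time increases by at most $u$;
\item[(B2)] if the points of $v$ with indices in a set $Q$ form a set of diameter less than $1/j$, then $Q$ meets the index sets of at most $e^{-\lambda u}\,\#\cW$ children.
\end{enumerate}
\end{defi}

The property persists when $j$ is increased. Each step of a band adds at least $1/2$ to every time. So $u\ge1/2$, and the band in (B1) has at most $2j$ steps. Children again have a history of length $j$.

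The first lemma is the splitting argument of \cite{Ka,ACP}.

\begin{lemma}\label{two}
The flow branches at some positive rate.
\end{lemma}

\begin{proof}
Let $N=N(\epsilon_0/8)$, let $j$ be large, and let $v$ be as in Definition \ref{branch}. Choose points $p_1,p_2$ of $v$ at distance at least $\epsilon_0$. Restrict $v$ to the largest interval of indices around that of $p_i$ whose points are within $\epsilon_0/4$ of $p_i$. By \eqref{mesh} the two restrictions have widths between $\epsilon_0/8$ and $\epsilon_0/2$, and they are at least $\epsilon_0/2$ apart. Advance each until it is large, using Lemma \ref{grow}. These two children satisfy (B1) and (B2) with $u=2N$ and $\lambda=(\log2)/2N$.
\end{proof}

\begin{lemma}\label{sharp}
The flow branches at every rate $\lambda$ with $0<\lambda<\lambda^+$.
\end{lemma}

\begin{proof}
Suppose not. Then for each large $j$ some slice $v_j$ satisfies the hypotheses of Definition \ref{branch} but has no list of children. Pass to a subsequence as in Lemma \ref{unif}. The points of $v_j$ converge to a continuum $C$ that lies in a section and has diameter at least $\epsilon_0$. By (H2), $C$ is transversal.

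The histories of the $v_j$ give consecutive predecessors of the points of $C$ in a common sequence of sections. Let $C_n$ be the set of $n$-th predecessors. Lemma \ref{unif}, applied to the histories, gives $\diam C_n\le\epsilon$ for $n\ge N(\epsilon)$.

Given $\gamma$ and $L$, take $\rho$ from Lemma \ref{lag} for $X^{-t}$. By (S), for large $n$ one point of $C_n$ $\rho$-shadows every point of $C_n$ throughout the past. By \eqref{slide},
\[
h^-(C,2\gamma)\le h^-(C_n,\gamma)\le(\log3)/L.
\]
Hence $h^-(C)=0$, and so $h^+(C)\ge\lambda^+>\lambda$.

We now construct children of $v_j$ for large $j$. Choose the following constants, in order:
\begin{itemize}
\item $\gamma$ and $\lambda'$ with $h^+(C,\gamma)>\lambda'>\lambda$;
\item $\sigma>0$ and $L$ with $\lambda(1+\sigma)+(\log3)/L<\lambda'$;
\item $\rho$ from Lemma \ref{lag}, then $\zeta<\epsilon_0/2$ from (S) for $\min\{\rho/2,\sigma\}$, and $N=N(\zeta/2)$;
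\item an integer $n$ such that $C$ contains an $(n,\gamma)$-separated set with at least $e^{\lambda'n}$ points, and so large that $u=(1+\sigma)n+2N$ satisfies $3^{n/L}\le e^{-\lambda u}e^{\lambda'n}$.
\end{itemize}
For large $j$, the points of $v_j$ include an $(n,\gamma)$-separated set $E$ with $\#E\ge e^{\lambda'n}$.

Fix $p\in E$. Say that a point of $v_j$ \emph{follows} $p$ if it has consecutive successors in $H(X^1p),\dots,H(X^np)$ and is within $\zeta$ of $X^kp$ at each step $k=0,\dots,n$. Let $I_p$ be the largest interval of indices around that of $p$ whose points follow $p$.

Since $v_j$ has width greater than $2\zeta$, it has an index outside $I_p$ and adjacent to it. Let $k\le n$ be the first step at which the point with that index is more than $\zeta$ from $X^kp$. Its successors exist up to that step, since $\zeta<2\epsilon_0$. By \eqref{mesh}, for large $j$ its neighbour in $I_p$ is then more than $\zeta/2$ from $X^kp$. So the restriction of $v_j$ to $I_p$, advanced $k$ times along $p$, has width between $\zeta/2$ and $2\zeta<\epsilon_0$. By Lemma \ref{grow} it becomes a large slice $w_p$ after at least one and fewer than $N$ further steps. By (S), every time has increased by at most $(1+\sigma)k+2N\le u$. Thus the list $(w_p)_{p\in E}$ satisfies (B1) once $j\ge u$.

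Let $Q$ be as in (B2), and fix a point $y$ of $v_j$ with index in $Q$. Suppose that $Q$ meets $I_p$, at an index with point $y'$. By (S), $y'$ $(\rho/2)$-shadows $p$ on $[0,n]$, using times in $[0,2n]$. For large $j$ the orbits of $y$ and $y'$ are $(\rho/2)$-close on $[0,2n]$, so $y$ $\rho$-shadows $p$. By Lemma \ref{lag} this happens for at most $3^{n/L}\le e^{-\lambda u}\#E$ points $p$. So (B2) holds as well, contrary to the choice of $v_j$.
\end{proof}

Next we count the points of a chain while avoiding a countable set. The recursion in the proof is of the kind used for forbidden words; compare \cite{Mi}.

\begin{lemma}\label{count}
Suppose that the flow branches at rate $\lambda$ with constant $j$. Let $0<\nu<\lambda$, and let $Z=\{a_k\}$ be countable. There are open balls $B_k$ centred at $a_k$ and numbers $b_k$ such that the following holds for all large $T$. If a $(1/j)$-chain $(z_i)$ on $[-2j,T]$ has a large slice $v_0$ with a history of length $j$ and with times in $[0,\sqrt T]$, then $z_i$ is $T$-good for at least $e^{\nu T}$ indices $i$.
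\end{lemma}

\begin{proof}
Put $\theta=e^{-\lambda/2}$ and $c=\lceil j/\tau\rceil$. Choose $\beta\in(\theta,1)$ with $\beta^2e^\lambda>e^\nu$, and integers $\ell_k\ge1$ with
\begin{equation}\label{sum}
\sum_kc\,(\theta/\beta)^{\ell_k}\le1-\beta.
\end{equation}
Put $b_k=j\ell_k$. By Lemma \ref{close}(b) there is $\rho_k>0$ such that points within $\rho_k$ of each other stay less than $1/j$ apart during $2j\ell_k$ steps of any band. By Lemma \ref{close}(a) we can take $B_k$ so small that
\begin{equation}\label{ball}
y,y'\in H(x),\quad X^sy,\ X^{s'}y'\in B_k,\quad s,s'\in[0,j],\quad|s-s'|\le\tau\ \Longrightarrow\ d(y,y')\le\rho_k.
\end{equation}

Fix a list of children for each slice that satisfies the hypotheses of Definition \ref{branch}. Define a random sequence $v_0,v_1,\dots$ as follows. If $t(v_n)\le T-j$, let $v_{n+1}$ be a uniformly chosen child of $v_n$. Otherwise stop. There are at most $2T$ generations.

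\smallskip
\emph{Step 1: no index is likely.} Starting from a slice $w$, the probability that the final slice contains a given index is at most $e^{-\lambda(T-j-t(w))}$. This is trivial if the process stops at $w$. Otherwise it follows by induction, because by (B2) the index survives the next generation with probability at most $e^{-\lambda u}$, and by (B1) the value of $t(\cdot)$ increases by at most $u$.

\smallskip
\emph{Step 2: the balls are avoided with fair probability.} For $n\ge\ell_k$ let $F_{k,n}$ be the event that $v_n$ exists and has an index $i$ with $X^{[t_i,t_i+j]}(z_i)\cap B_k\ne\emptyset$, where $t_i$ is the time of $i$ in $v_{n-\ell_k}$.

Condition on $v_0,\dots,v_{n-\ell_k}$. By \eqref{ball}, the indices of $v_{n-\ell_k}$ with this property split into at most $c$ sets $Q$, each with points of diameter at most $\rho_k$. During the next $\ell_k$ generations, what remains of $Q$ has diameter less than $1/j$. By (B2), each new generation meets $Q$ with conditional probability at most $\theta$. So the conditional probability of $F_{k,n}$ is at most $c\,\theta^{\ell_k}$.

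Let $\pi_n$ be the probability that no event $F_{k,m}$ with $m\le n$ occurs. Then $\pi_0=1$ and
\[
\pi_{n-1}-\pi_n\le\sum_{k:\,\ell_k\le n}c\,\theta^{\ell_k}\pi_{n-\ell_k}.
\]
If $\pi_m\ge\beta\pi_{m-1}$ for all $m<n$, then $\pi_{n-\ell_k}\le\beta^{-\ell_k}\pi_{n-1}$, and \eqref{sum} gives $\pi_n\ge\beta\pi_{n-1}$. Hence, with probability at least $\beta^{2T}$, none of the events occurs.

\smallskip
\emph{Step 3: conclusion.} Suppose that none occurs, and let $v_n$ be the final slice. Choose an index $i$ of $v_n$ with the largest time, which exceeds $T-j$. Each generation adds at most $j$ to the time of $i$.

If $n\ge\ell_k$, the orbit of $z_i$ misses $B_k$ from the time of $i$ in $v_0$ to its time in $v_{n-\ell_k+1}$. This interval contains $[\sqrt T,T-b_k]$. If $n<\ell_k$, then $T-j<\sqrt T+nj$, and $[\sqrt T,T-b_k]$ is empty. So $z_i$ is $T$-good. By Steps 1 and 2 the number of such indices is at least
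\[
\beta^{2T}e^{\lambda(T-j-\sqrt T)},
\]
which exceeds $e^{\nu T}$ for large $T$.
\end{proof}

To bring in the dimension we use the theorem of Eilenberg and Otto \cite[Theorem 1.7.9]{En}. \emph{If a compact metric space $K$ has dimension at least $q\ge1$, there are $q$ pairs $(A_i,A_i')$ of disjoint closed subsets such that any closed sets $L_i$ separating $A_i$ from $A_i'$, $1\le i\le q$, have a common point.} The count below is a discrete length-volume argument; compare \cite{Ki}.

\begin{prop}\label{dim}
Suppose that $X^t$ and $X^{-t}$ branch at rates greater than $\nu^+>0$ and $\nu^->0$, respectively. Let $Z$ be countable. There are a compact invariant set $\Lambda$ disjoint from $Z$ and $r>0$ such that every continuum $K$ of diameter less than $r$ contained in a section satisfies
\[
\dim K\le\frac{\min\{h^+(K),h(\Lambda)\}}{\nu^+}+\frac{\min\{h^-(K),h(\Lambda)\}}{\nu^-}.
\]
\end{prop}

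\begin{proof}
Take one constant $j$ for both flows, and apply Lemma \ref{count} to each. Shrinking the balls and increasing the $b_k$ preserves its conclusion, so we use the same ones for both. Let $\Lambda$ be the set of points whose orbits miss all the balls. By Lemma \ref{close}(b), choose $r\in(0,\epsilon_0)$ so that a slice of width less than $r$ can be moved $j$ steps in either direction along any of its points.

Let $1\le q\le\dim K$ be an integer, and take pairs $(A_i,A_i')$ as above. Choose $\epsilon>0$ with $d(A_i,A_i')\ge\epsilon$ for all $i$, and put $N=N(\epsilon)$. Choose $\eta>0$ so that points less than $\eta$ apart stay less than $1/N$ apart during $[-2N,2N]$. Let $R$ be large, and put $T^\pm=R/\nu^\pm$.

\smallskip
\emph{Step 1: two graphs.} Give $K$ the metric $d^+(y,y')=\max\{d(X^ty,X^ty'):-2j\le t\le T^+\}$. Let $E^+\subset K$ be a maximal set with mutual $d^+$-distances greater than $1/4j$. For $y\in K$ choose a nearest point $e^+(y)\in E^+$. Join two points of $E^+$ by an edge if their $d^+$-distance is less than $1/j$. For sufficiently close $y$ and $y'$, the vertices $e^+(y)$ and $e^+(y')$ are equal or adjacent. Since $K$ is connected, so is the graph.

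Let $G^+$ be the number of $T^+$-good vertices. Let $D^+(y,y')$ be the least number of $T^+$-good vertices on a path from $e^+(y)$ to $e^+(y')$. This function satisfies the triangle inequality. Define $G^-$ and $D^-$ in the same way for $X^{-t}$. Say that $y,y'\in K$ are \emph{linked} if
\[
d(y,y')<\eta,\qquad D^+(y,y')\le2,\qquad D^-(y,y')\le2.
\]
Sufficiently close points are linked.

\smallskip
\emph{Step 2: an upper bound.} Fix a partition of $K$ into $c$ sets of diameter less than $\eta$, with $c$ independent of $R$. Label each $y\in K$ by its cell and by one good vertex of each graph. The vertex is chosen so that it can be reached from $e^\pm(y)$ without meeting any other good vertex. If a graph has no good vertex, we use a dummy label for it. Points with equal labels have $D^\pm\le1$, so they are linked. Hence a set with no two linked points has at most $c(G^++1)(G^-+1)$ elements.

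\smallskip
\emph{Step 3: crossings are long.} Let $y=y_0,\dots,y_m$ go from $A_i$ to $A_i'$, with consecutive points linked. We claim that $2m\ge e^R-2$.

This sequence is a $(1/N)$-chain on $[-2N,2N]$. With all times equal to zero it is a slice of width at least $\epsilon$. Move it along $y$ in both directions for as long as its width is at most $2\epsilon_0$. By Lemma \ref{unif}, its width exceeds $2\epsilon_0$ at some step $n$ with $0<|n|<N$. By symmetry assume that $n>0$. Then some point $y'$ of the sequence has its $n$-th successor more than $\epsilon_0$ from $X^ny$.

Take any path $e_0,\dots,e_s$ without repeated vertices from $e^+(y)$ to $e^+(y')$. Then $(y,e_0,\dots,e_s,y')$ is a $(1/j)$-chain on $[-2j,T^+]$. By the choice of $r$, its slice at time zero has a history of length $j$. When advanced along $y$, this slice becomes large within $n$ steps, because it contains $y$ and $y'$. Its times then lie in $[0,2N]\subset[0,\sqrt{T^+}]$. By Lemma \ref{count} the path has at least $e^R-2$ good vertices. Therefore $2m\ge D^+(y,y')\ge e^R-2$.

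\smallskip
\emph{Step 4: a lower bound.} Let $u_i(y)$ be the least number of links needed to go from $A_i$ to $y$. It is finite because $K$ is connected. Its values at linked points differ by at most $1$. So on the boundary of $\{u_i\le a\}$ in $K$ it takes only the values $a$ and $a+1$. By Step 3, for large $R$ this boundary separates $A_i$ from $A_i'$ whenever
\[
a\in\{3,6,\dots,3\lfloor e^R/7\rfloor\}.
\]
For each $q$-tuple $(a_1,\dots,a_q)$ of such numbers, the Eilenberg--Otto theorem gives a point with $u_i\in\{a_i,a_i+1\}$ for all $i$. Points that come from different tuples are not linked. By Step 2,
\[
\lfloor e^R/7\rfloor^q\le c(G^++1)(G^-+1).
\]
By the first remark of Section \ref{s5} and Lemma \ref{mis},
\[
\limsup_{R\to\infty}\frac1{T^\pm}\log(G^\pm+1)\le\min\{h^\pm(K),h(\Lambda)\}.
\]
Take logarithms in the preceding inequality, divide by $R$, and let $R\to\infty$.
\end{proof}

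\begin{proof}[Proof of Theorem \ref{A}]
The equality cases were treated in Section \ref{s3}. By Lemma \ref{fixed} we may assume that there are no fixed points.

By Lemma \ref{two}, Proposition \ref{dim} applies with $Z=\emptyset$ and $\nu^+=\nu^-=\nu_0$ for some $\nu_0>0$. Let $C$ be a transversal continuum. A sufficiently small non-degenerate subcontinuum of $C$ projects injectively along the flow onto a continuum $K$ of diameter less than $r$ in a section. Since $\dim K\ge1$, the proposition and \eqref{slide} give
\[
h^+(C)+h^-(C)\ge h^+(K)+h^-(K)\ge\nu_0.
\]
Hence $\lambda^\pm\ge\nu_0>0$.

Now let $Z$ be countable, let $0<\nu^\pm<\lambda^\pm$, and let $q$ be an integer with $1\le q\le\dim M-1$. By Lemma \ref{sharp}, applied to $X^t$ and $X^{-t}$, Proposition \ref{dim} provides $\Lambda$ and $r$.

Cover $M$ by finitely many small closed balls, each of which projects onto a compact subset $K$ of a section with $\diam K<r$. Each ball lies in the corresponding set $X^{[-\tau/2,\tau/2]}(K)$, which by (H2) is homeomorphic to $K\times[0,1]$. We use three standard facts about compact metric spaces \cite{En}: the dimension of a finite union of closed sets is the largest of their dimensions, $\dim(K\times[0,1])\le\dim K+1$, and the dimension of a space is the supremum of the dimensions of its components. They show that some $K$ has a component of dimension at least $q$. Therefore
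\[
q\le h(\Lambda)\Big(\frac1{\nu^+}+\frac1{\nu^-}\Big).
\]
Letting $\nu^\pm$ increase to $\lambda^\pm$ and $q$ increase to $\dim M-1$ gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
(a) Suppose that there are only countably many minimal sets, and let $Z$ consist of one point from each. Theorem \ref{A} gives a nonempty compact invariant set disjoint from $Z$. This set contains a minimal set, a contradiction.

(b) Let $Z$ be the set of fixed points of $Y^t$. Theorem \ref{A} gives a compact $X$-invariant set $\Lambda$ disjoint from $Z$ with $h(\Lambda)>0$. On $\Lambda$ the two flows have the same oriented orbits and no fixed points. By Ohno's theorem \cite{Oh}, if one of two such flows has positive entropy, then so does the other.
\end{proof}

\begin{thebibliography}{AAR}

\bibitem[AAR]{AAR} A. Arbieto, A. Artigue and E. Rego, \emph{Rescaled-expansive flows: unstable sets and topological entropy}, arXiv:2107.01708.

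\bibitem[ACP]{ACP} A. Arbieto, W. Cordeiro and M. J. Pacifico, \emph{Continuum-wise expansivity and entropy for flows}, arXiv:1507.01198.

\bibitem[A1]{A1} A. Artigue, \emph{Expansive flows of surfaces}, Discrete Contin. Dyn. Syst. 33 (2013).

\bibitem[A2]{A2} A. Artigue, \emph{Discrete and continuous topological dynamics: fields of cross sections and expansive flows}, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem[A3]{A3} A. Artigue, \emph{Singular cw-expansive flows}, arXiv:1801.08449.

\bibitem[ACT]{ACT} A. Artigue, B. Carvalho and M. Tacuri, \emph{Stable/unstable continua of cw-expansive flows}, arXiv:2410.00514.

\bibitem[AR]{AR} A. Artigue and E. Rego, \emph{Expansive minimal flows}, arXiv:2502.10759.

\bibitem[BW]{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations 12 (1972).

\bibitem[En]{En} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

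\bibitem[Fa]{Fa} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. 126 (1989).

\bibitem[Ka]{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993).

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KS]{KS} H. B. Keynes and M. Sears, \emph{Real-expansive flows and topological dimension}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[Ki]{Ki} K. Kinneberg, \emph{Discrete length-volume inequalities and lower volume bounds in metric spaces}, Math. Z. 282 (2016).

\bibitem[Ko]{Ko} M. Komuro, \emph{Expansive properties of Lorenz attractors}, in: The Theory of Dynamical Systems and its Applications to Nonlinear Problems, World Scientific, 1984.

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. 252 (1979).

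\bibitem[Mi]{Mi} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[Mil]{Mil} J. Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem[Oh]{Oh} T. Ohno, \emph{A weak equivalence and topological entropy}, Publ. Res. Inst. Math. Sci. 16 (1980).

\bibitem[RR]{RR} E. Rego and S. Roma\~na, \emph{Entropy of singular suspensions}, arXiv:2402.03132.

\bibitem[SYZ]{SYZ} W. Sun, T. Young and Y. Zhou, \emph{Topological entropies of equivalent smooth flows}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[Th]{Th} R. F. Thomas, \emph{Entropy of expansive flows}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem[Ut]{Ut} W. R. Utz, \emph{Unstable homeomorphisms}, Proc. Amer. Math. Soc. 1 (1950).

\bibitem[Wh]{Wh} H. Whitney, \emph{Regular families of curves}, Ann. of Math. 34 (1933).

\bibitem[Wi]{Wi} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966).

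\end{thebibliography}

\end{document}
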